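# A Short Proof of Efficient Inference for Preference Languages Based on Lexicographic Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson and George showed that the consistency of a set $\Gamma$ of statements in their preference language $\mathcal L'_{pqT}$, with respect to lexicographic models on $n$ variables, can be decided in time $O(n^2|\Gamma|)$. We give a short, self-contained proof. The pairs of outcomes compared by a statement form a Cartesian product. It follows that every statement, whether non-strict, strict or negated, amounts to one constraint that lapses once certain variables have been used, together with at most one requirement that a variable from a given set be used. For such conditions a greedy algorithm is correct by a single observation. We also deduce polynomial inference for every query in the language, and recover the accompanying theorems on strong compositionality and optimality.

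## 1 Introduction

A decision support system usually knows only a few of a user's preferences. If the user is assumed to rank alternatives lexicographically, the system can ask whether any such ranking fits what it knows, and what else holds in all the rankings that do. These are the problems of consistency and inference.

Wilson and George [8] (see also [1]) treat these problems for a language $\mathcal L'_{pqT}$ containing comparisons of partial assignments, two kinds of strictness, and certain negations. Their main result is that a greedy algorithm decides consistency in time $O(n^2|\Gamma|)$. The proof, in the long version of [8], uses more than twenty intermediate results. It develops a theory of *strongly compositional* statements and shows separately that non-strict, strict and negated statements belong to it. It then characterises the permissible greedy steps by cases on the role of a variable in a statement.

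We prove the same result from one proposition, which translates each statement into a common form, and two short lemmas on the correctness and the cost of the greedy algorithm. The proof does not use composition of models or an auxiliary satisfaction relation. No fact about preferences is assumed from earlier work.

The algorithm is essentially that of [8]; our contribution is its analysis. Statements of the form used here go back to Wilson [6], who later treated the non-strict case for lexicographic models by projecting statements onto single variables [7]. The first row of our translation is a compact form of that idea, and the reversed pairs in its last row also occur in the algorithm of [8]. Greedy methods for comparisons of complete outcomes appear in [2, 5, 9, 10]. The argument of Lemma 1 is a standard one, familiar from antimatroids [3] and AND/OR precedence constraints [4]. What we add is that the product structure of statements brings the whole language, negations included, directly within reach of that argument.

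Section 2 fixes notation, Section 3 analyses the greedy algorithm, and Section 4 gives the translation and the main theorem. Section 5, on which the main theorem does not depend, derives the structural theorems of [8]. Section 6 concludes.

## 2 Lex Models

Let $V$ be a set of $n$ variables, each variable $X$ having a finite non-empty domain $D(X)$. An *outcome* assigns a value to every variable.

An *entry* is a pair $(X,\ge_X)$, where $\ge_X$ is a total order on $D(X)$, regarded as a reflexive relation contained in $D(X)^2$. A *lex model* $\pi$ is a possibly empty sequence of entries with distinct variables, and $V_\pi$ is the set of these variables.

We write $\alpha\equiv_\pi\beta$ if outcomes $\alpha$ and $\beta$ agree on $V_\pi$. Otherwise, the first entry $(X,\ge_X)$ with $\alpha(X)\ne\beta(X)$ decides between them: $\alpha\succ_\pi\beta$ if and only if $\alpha(X)\ge_X\beta(X)$. The union of $\succ_\pi$ and $\equiv_\pi$ is a total pre-order $\succcurlyeq_\pi$.

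We write $\pi\models\Gamma$, and call $\pi$ a *model of* $\Gamma$, if $\pi$ satisfies every member of a set $\Gamma$ of statements. The set is *consistent* if it has a model, and $\Gamma\models\psi$ means that all its models satisfy $\psi$.

Running times count table look-ups at unit cost and, as in [8], omit the one-off cost of reading the domains.

## 3 Rules, Demands and the Greedy Algorithm

We begin with two simple kinds of condition on lex models.

**Definition 1.** A *rule* $(K,E)$ consists of a set $K\subseteq V$ and a relation $E_X\subseteq D(X)^2$ for each $X\in V$. A lex model satisfies it if $E_X\subseteq{\ge_X}$ for each of its entries $(X,\ge_X)$ that has no variable of $K$ strictly before it.

A *demand* is a set $N\subseteq V$. A lex model $\pi$ satisfies it if $V_\pi\cap N\ne\emptyset$.

So a rule is in force up to and including the first variable of $K$, and then lapses.

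Fix a finite set $\Sigma$ of rules and demands. Call $(X,\ge_X)$ *allowed after* $A\subseteq V$ if $E_X\subseteq{\ge_X}$ for every rule $(K,E)$ of $\Sigma$ with $K\cap A=\emptyset$. Two facts are immediate.

- **(A1)** A lex model satisfies the rules of $\Sigma$ if and only if each of its entries is allowed after the set of variables preceding it.
- **(A2)** An entry allowed after $A$ is allowed after every superset of $A$.

**Greedy algorithm.** Start with $\pi$ empty. While some entry $(X,\ge_X)$ with $X\notin V_\pi$ is allowed after $V_\pi$, append one such entry to $\pi$. Accept if the final $\pi$ satisfies all the demands.

**Lemma 1.** *The final $\pi$ satisfies the rules of $\Sigma$, and $V_\sigma\subseteq V_\pi$ for every $\sigma$ that satisfies them. Hence the algorithm accepts if and only if $\Sigma$ is consistent.*

*Proof.* By (A1), $\pi$ satisfies the rules. Suppose that $\sigma$ does too, and has an entry whose variable is outside $V_\pi$. The variables preceding the first such entry all lie in $V_\pi$. By (A1) and (A2) that entry is allowed after $V_\pi$, so the algorithm would not have stopped. Thus $V_\sigma\subseteq V_\pi$, and $\pi$ satisfies every demand that $\sigma$ satisfies. ∎

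Call a relation on $D$ *basic* if it is empty, the diagonal, a single pair, a *row* $\{r\}\times D$, a *column* $D\times\{s\}$, or the *square* $D^2$. A basic relation is stored by naming its type and at most two values.

**Lemma 2.** *If all relations in the rules of $\Sigma$ are basic, the algorithm can be run in time $O(n^2|\Sigma|)$.*

*Proof.* Put $g=|\Sigma|$. There are at most $n+1$ rounds, and in each the rules still in force can be listed in time $O(ng)$. It therefore suffices, for one variable with domain $D$, to find in time $O(g)$ a total order containing at most $g$ given basic relations, or to report that there is none.

We may assume $|D|\ge2$. A square, two different rows, or two different columns contain opposite off-diagonal pairs, and then there is no such order. Otherwise the off-diagonal pairs form a digraph with at most $g+2|D|$ arcs, and we need a topological ordering of it. The values not named in any of the relations are mutually non-adjacent and have the same in- and out-neighbours, so we merge them into one vertex and order them as a block. This leaves $O(g)$ vertices and arcs, and topological sorting takes linear time. ∎

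## 4 Preference Languages $\mathcal L_{pqT}$ and $\mathcal L'_{pqT}$

### 4.1 The Languages

Let $p$ and $q$ be assignments to sets $P,Q\subseteq V$, and let $T\subseteq V$ be disjoint from $P\cup Q$. A statement $\varphi$ of $\mathcal L_{pqT}$ has the form $p\rhd q\parallel T$. It concerns the set $\varphi^*$ of pairs of outcomes $(\alpha,\beta)$ such that $\alpha$ extends $p$, $\beta$ extends $q$, and $\alpha$ and $\beta$ agree on $T$. A lex model $\pi$ satisfies

- the *non-strict* statement $p\ge q\parallel T$ if $\alpha\succcurlyeq_\pi\beta$ for all pairs in $\varphi^*$;
- the *fully strict* statement $p\gg q\parallel T$ if $\alpha\succ_\pi\beta$ for all pairs in $\varphi^*$;
- the *weakly strict* statement $p>q\parallel T$ if $\alpha\succcurlyeq_\pi\beta$ for all pairs in $\varphi^*$, and $\alpha\succ_\pi\beta$ for at least one.

Following [8], we move any one-valued variable into $T$, which does not change $\varphi^*$. For outcomes, we write $\alpha\rhd\beta$ for $\alpha\rhd\beta\parallel\emptyset$.

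The language $\mathcal L'_{pqT}$ also contains $\neg\varphi$ for each non-strict $\varphi$ with $P=Q$. This is satisfied exactly when $\varphi$ is not. In [8] the condition is written $R_\varphi=S_\varphi$, where $R_\varphi$ and $S_\varphi$ are $P$ and $Q$ without the variables to which $p$ and $q$ assign a common value; that is equivalent to $P=Q$.

### 4.2 Statements as Rules and Demands

Each condition defining $\varphi^*$ involves only one variable. Hence
$$(\alpha,\beta)\in\varphi^*\iff(\alpha(X),\beta(X))\in\varphi_X\ \text{ for all }X\in V,$$
where $\varphi_X$ is the set of $(x,y)\in D(X)^2$ such that $x=p(X)$ if $X\in P$, $y=q(X)$ if $X\in Q$, and $x=y$ if $X\in T$. Each $\varphi_X$ is non-empty and basic. So a pair in $\varphi^*$ is obtained by choosing an element of each $\varphi_X$ *independently*.

Let $F$ be the set of variables at which a pair is forced to differ, and $M$ the set at which it may differ:
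$$F=\{X: x\ne y\text{ for all }(x,y)\in\varphi_X\},\qquad M=\{X: x\ne y\text{ for some }(x,y)\in\varphi_X\}.$$
Note that $F\subseteq M$.

**Proposition 1.** *Each statement of $\mathcal L'_{pqT}$ has the same models as the rule $(K,E)$ together with the demand, if any, in its row of the following table.*

| Statement | $K$ | $E_X$ | Demand |
|---|---|---|---|
| $p\ge q\parallel T$ | $F$ | $\varphi_X$ | none |
| $p\gg q\parallel T$ | $F$ | $\varphi_X$ | $F$ |
| $p>q\parallel T$ | $F$ | $\varphi_X$ | $M$ |
| $\neg(p\ge q\parallel T)$, with $P=Q$ | $M$ | $\{(q(X),p(X))\}$ if $X\in F$, else $\emptyset$ | $M$ |

*Proof.* *Row 1.* The statement fails in $\pi$ exactly when, for some entry $(X,\ge_X)$, some $(\alpha,\beta)\in\varphi^*$ agrees on all earlier variables and has $\alpha(X)\not\ge_X\beta(X)$. By independence, such a pair exists exactly when no earlier variable is in $F$ and $\varphi_X\not\subseteq{\ge_X}$. This is the failure of the rule.

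*Rows 2 and 3.* Both statements imply the non-strict one. Given that, a pair in $\varphi^*$ has $\alpha\succ_\pi\beta$ exactly when it differs somewhere on $V_\pi$. By independence, every pair does so if and only if $V_\pi$ meets $F$, and some pair does so if and only if $V_\pi$ meets $M$.

*Row 4.* We determine when $\pi$ violates the rule of row 1. It cannot do so at a variable outside $M$, since $\ge_X$ is reflexive. So $V_\pi$ must meet $M$, which is the demand. Assume that it does, and let $X$ be the first variable of $\pi$ in $M$. The rule of row 1 is still in force at $X$, because $F\subseteq M$. As $P=Q$, there are just two cases.

- If $X\in P$, then $\varphi_X=\{(p(X),q(X))\}$ and $X\in F$, so the rule lapses after $X$. It is violated exactly when $q(X)\ge_X p(X)$.
- If $X\notin P$, then $\varphi_X$ is the square of a domain with at least two values, and $X\notin F$. The rule is violated whatever $\ge_X$ is.

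In both cases the condition for violation is $E_X\subseteq{\ge_X}$, with $E$ as in row 4. This is all that $(M,E)$ requires, since its relations are empty before $X$ and it lapses after $X$. ∎

### 4.3 Checking Consistency and Inference

**Theorem 1** (Wilson and George [8]). *The consistency of $\Gamma\subseteq\mathcal L'_{pqT}$ can be decided, and a model found if there is one, in time $O(n^2|\Gamma|)$.*

*Proof.* Proposition 1 replaces $\Gamma$, in time $O(n|\Gamma|)$, by an equivalent set of at most $2|\Gamma|$ rules and demands whose relations are basic. Apply Lemmas 1 and 2. ∎

For example, describe hotel rooms by *area* (centre or beach), *board* (half or full) and *floor* (low or high), and take the statements
$$\text{centre}\gg\text{beach}\parallel\emptyset,\qquad \neg(\text{half}\ge\text{full}\parallel\{\textit{area}\}),\qquad \text{half}\ge\text{full}\parallel\{\textit{area},\textit{floor}\}.$$
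The first rule forces the algorithm to begin with *area*, centre above beach. It cannot take *board* next, since the other two rules ask for opposite orders, but it can take *floor*. The second rule then lapses, and *board* is appended with half above full. Both demands, $\{\textit{area}\}$ and $\{\textit{board},\textit{floor}\}$, are satisfied, so the statements are consistent.

As noted in [8], $\Gamma\models\psi$ holds exactly when $\Gamma\cup\{\neg\psi\}$ is inconsistent. One run of the algorithm therefore answers any query whose negation can be expressed in $\mathcal L'_{pqT}$. Rules and demands handle the other queries as well.

**Corollary 1.** *For $\Gamma\cup\{\psi\}\subseteq\mathcal L'_{pqT}$, one can decide whether $\Gamma\models\psi$ in polynomial time, using at most $1+\sum_X|D(X)|^2$ runs of the greedy algorithm.*

*Proof.* Let $\psi$ have rule $(K,E)$ and, possibly, demand $N$. The variables of $K$ and $N$ lie in $M$, so each has at least two values. Giving such a variable the square relation therefore forbids it while a rule is in force. With all unspecified relations empty, a lex model fails $\psi$ exactly when one of the following holds.

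- It avoids $N$. This is the rule $(\emptyset,E')$ with $E'_Y=D(Y)^2$ for $Y\in N$.
- For some $X$ and some $(x,y)\in E_X$ with $x\ne y$, it contains $X$, with $y\ge_Xx$ and no variable of $K$ before $X$. This is the demand $\{X\}$ together with the rule $(\{X\},E')$, where $E'_X=\{(y,x)\}$ and $E'_Y=D(Y)^2$ for $Y\in K\setminus\{X\}$.

Add each possibility in turn to the translation of $\Gamma$. Then $\Gamma\models\psi$ if and only if all the resulting sets are inconsistent. ∎

## 5 Strong Compositionality and Optimality

We now prove the three numbered theorems of [8], using the definitions given there.

### 5.1 Strongly Compositional Statements

The *composition* $\pi\circ\sigma$ is $\pi$ followed by those entries of $\sigma$ whose variables are not in $V_\pi$. Write $\pi\models^*\psi$ if $\pi$ is a prefix, not necessarily proper, of a model of $\psi$. Write $\pi\models^*\Gamma$ if this holds for each $\psi\in\Gamma$.

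A statement $\psi$ is *compositional* if $\pi\models\psi$ and $\sigma\models\psi$ imply $\pi\circ\sigma\models\psi$. It is *strongly compositional* if $\pi\models^*\psi$ and $\sigma\models\psi$ already imply this. A set has either property if all its members do. *Maximal* refers to the prefix order.

**Theorem 2** ([8, Theorem 2]). *Every statement of $\mathcal L'_{pqT}$ is strongly compositional. Moreover, for $\varphi\in\mathcal L_{pqT}$:*

1. *If $\varphi$ is consistent, then $\pi\models^*\varphi$ if and only if $\pi$ satisfies the non-strict version of $\varphi$.*
2. *If $\varphi$ is non-strict, then $\neg\varphi$ is compositional.*
3. *If $\varphi$ is non-strict, $P=Q$ and $\neg\varphi$ is consistent, then $\pi\models^*\neg\varphi$ if and only if $\pi\models\neg\varphi$ or $V_\pi\cap S_\varphi=\emptyset$.*

The consistency hypotheses are not written in [8], but they are needed, as $\alpha>\alpha$ and $\neg(\alpha\ge\alpha)$ show.

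*Proof.* Let $\psi\in\mathcal L'_{pqT}$ have rule $\rho$. If $\pi$ satisfies $\rho$ and $\sigma\models\psi$, then $\pi\circ\sigma\models\psi$. Indeed, an entry taken from $\sigma$ is still preceded by all the variables that preceded it in $\sigma$, so (A1) and (A2) give the rule, and $V_{\pi\circ\sigma}\supseteq V_\sigma$ gives the demand.

Rules pass to prefixes, so $\pi\models^*\psi$ implies that $\pi$ satisfies $\rho$. Hence $\psi$ is strongly compositional and, if $\psi$ is consistent, $\pi\models^*\psi$ holds exactly when $\pi$ satisfies $\rho$. This proves (1).

A violation of a rule persists in every extension, which proves (2).

In (3) we have $S_\varphi=F$. If $V_\pi$ misses $F$, the rule of row 4 holds trivially. If $V_\pi$ meets $F$, the demand $M$ holds, so the rule is equivalent to $\neg\varphi$. ∎

Thus, when each statement is individually consistent, the algorithm of Section 3 builds a maximal $\models^*$-model, as does that of [8].

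Theorem 1 of [8] concerns an arbitrary language. It says that, for consistent and strongly compositional $\Gamma$, all maximal $\models^*$-models satisfy $\Gamma$ and have the same variables. Its proof there is already short, and we repeat it for completeness. If $\pi$ is such a model and $\sigma\models\Gamma$, then $\pi\circ\sigma\models\Gamma$, so $\pi\circ\sigma=\pi$ by maximality. Hence $\pi\models\Gamma$ and $V_\sigma\subseteq V_\pi$. Any other maximal $\models^*$-model can then serve as $\sigma$, and symmetry gives equality of the variable sets.

### 5.2 Optimal Alternatives

Let $\Gamma$ be consistent and let $\mathcal A$ be a non-empty set of outcomes. Write $\mathrm O_\pi(\mathcal A)$ for the $\succcurlyeq_\pi$-best elements of $\mathcal A$. For $\alpha\in\mathcal A$, let $[\alpha]$ be the class of elements of $\mathcal A$ that are equivalent to $\alpha$ in every model of $\Gamma$. Let $\mathrm{Opt}(\alpha)$ be the set of models $\pi$ of $\Gamma$ with $\alpha\in\mathrm O_\pi(\mathcal A)$. With "model" meaning model of $\Gamma$, the outcome $\alpha$ belongs to

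- $\mathrm{NO}$, $\mathrm{PO}$ or $\mathrm{POM}$ if $\mathrm{Opt}(\alpha)$ contains, respectively, every model, some model, or some maximal model;
- $\mathrm{MPO}$ if no $\mathrm{Opt}(\beta)$, $\beta\in\mathcal A$, properly contains $\mathrm{Opt}(\alpha)$;
- $\mathrm{PSO}$ if $\mathrm O_\pi(\mathcal A)=[\alpha]$ for some model $\pi$;
- $\mathrm{EXT}$ if $\mathrm O_{\pi_k}(\cdots\mathrm O_{\pi_1}(\mathcal A)\cdots)=[\alpha]$ for some models $\pi_1,\dots,\pi_k$;
- $\mathrm{CSD}$ if, for each $\beta\in\mathcal A\setminus[\alpha]$, some model $\pi$ has $\alpha\succ_\pi\beta$.

The next proof condenses the arguments of [8].

**Theorem 3** ([8, Theorem 3]). *For consistent and compositional $\Gamma$, in any language,*
$$\mathrm{NO}\subseteq\mathrm{PSO}=\mathrm{EXT}=\mathrm{MPO}=\mathrm{POM}\subseteq\mathrm{CSD}\cap\mathrm{PO}.$$

*Proof.* Optimising along $\pi\circ\sigma$ one entry at a time gives $\mathrm O_{\pi\circ\sigma}(\mathcal A)=\mathrm O_\sigma(\mathrm O_\pi(\mathcal A))$. Hence $\mathrm{EXT}=\mathrm{PSO}$, and each $\mathrm{Opt}(\alpha)$ is closed under composition.

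Let $\sigma$ be any maximal model. For every model $\pi$ we have $\sigma\circ\pi=\sigma$, so $V_\pi\subseteq V_\sigma$. Consequently $\mathrm O_\sigma(\mathcal A)$ is a single class, which gives $\mathrm{POM}\subseteq\mathrm{PSO}$. It also follows that $\pi\circ\sigma$ is a maximal model for every model $\pi$.

Suppose that $\mathrm O_\pi(\mathcal A)=[\alpha]$ for a model $\pi$. If $\mathrm{Opt}(\beta)\supseteq\mathrm{Opt}(\alpha)$, then $\beta\in[\alpha]$ and the two sets are equal. Also $\alpha\succ_\pi\beta$ for all $\beta\in\mathcal A\setminus[\alpha]$. So $\mathrm{PSO}\subseteq\mathrm{MPO}\cap\mathrm{CSD}$.

Now let $\alpha\in\mathrm{MPO}$. Then $\mathrm{Opt}(\alpha)$ is non-empty, since some $\mathrm{Opt}(\beta)$ is. Compose all its members, in any order, to obtain $\pi\in\mathrm{Opt}(\alpha)$, and choose $\beta\in\mathrm O_{\pi\circ\sigma}(\mathcal A)\subseteq\mathrm O_\pi(\mathcal A)$. As $\beta$ agrees with $\alpha$ on $V_\pi$, it is optimal in every member of $\mathrm{Opt}(\alpha)$. Since $\alpha\in\mathrm{MPO}$, we get $\mathrm{Opt}(\alpha)=\mathrm{Opt}(\beta)\ni\pi\circ\sigma$, and so $\alpha\in\mathrm{POM}$.

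Finally, $\mathrm{NO}\subseteq\mathrm{POM}\subseteq\mathrm{PO}$ by definition. ∎

For $\Gamma\subseteq\mathcal L'_{pqT}$, all these sets can be computed in polynomial time by the reductions of [8]. By Lemma 1, the classes $[\alpha]$ are given by agreement on the variables of the greedy model. Then:

- $\alpha\in\mathrm{PO}$ exactly when $\Gamma\cup\{\alpha\ge\beta:\beta\in\mathcal A\}$ is consistent;
- $\alpha\in\mathrm{PSO}$ exactly when $\Gamma\cup\{\alpha>\beta:\beta\in\mathcal A\setminus[\alpha]\}$ is consistent;
- $\alpha\in\mathrm{CSD}$ exactly when $\Gamma\cup\{\alpha>\beta\}$ is consistent for each $\beta\in\mathcal A\setminus[\alpha]$;
- $\alpha\in\mathrm{NO}$ exactly when $\Gamma\cup\{\beta>\alpha\}$ is inconsistent for each $\beta\in\mathcal A$.

## 6 Discussion

Consistency for $\mathcal L'_{pqT}$ is tractable because using a variable can only make rules lapse and demands hold. Strong compositionality is a consequence of this monotonicity, and need not be established first.

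The proof also shows where the syntax matters. The first three rows of Proposition 1 use only that $\varphi^*$ is a product of non-empty relations, so they extend to statements that specify sets of values. The condition $P=Q$ enters only in the last row, where it ensures that the first variable of $M$ settles the statement. It would be interesting to know whether a similar translation exists for conditional lexicographic models [6].
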